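\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathscr L}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sha}{\mbox{\cyr X}}
\newcommand{\mot}{\mathrm{mot}}
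\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The TNC for modular motives via a congruence modulo $p$]{The Tamagawa number conjecture for modular motives in analytic rank one via a congruence modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditionally on instances of standard conjectures on regulators and Abel--Jacobi maps, Longo and Vigni proved the $p$-part of the Tamagawa number conjecture in analytic rank $1$ for a large class of $p$-ordinary newforms of weight $k\equiv2\pmod{2(p-1)}$. We give a simpler proof. Evaluating polynomials at $p$-torsion points turns a Heegner cycle, modulo $p$, into a sum of Heegner points; this reduces Kolyvagin's conjecture from weight $k$ to weight $2$ without big Heegner points. One induction, based on global duality and the Chebotarev theorem, then gives both the rank of the Selmer group and the order of the Shafarevich--Tate group. The only conjectural hypothesis we retain is the injectivity of a regulator.
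\end{abstract}

\maketitle

\section{Introduction}

The Tamagawa number conjecture (TNC) of Bloch and Kato (\cite{BK}) expresses the leading term of the $L$-function of a motive through periods, heights and Galois cohomology. Fontaine and Perrin-Riou (\cite{FPR}) restated it as the assertion that a certain zeta element generates the determinant of a cohomology complex. For an elliptic curve it amounts to the Birch--Swinnerton-Dyer formula.

Longo and Vigni (\cite[Theorem B]{LV}) proved the $p$-part of the conjecture ($p$-TNC) for motives of higher weight newforms of analytic rank $1$, by way of a higher weight version of Kolyvagin's conjecture (\cite[Theorem C]{LV}). This paper gives simpler proofs of both results.

\subsection{$p$-TNC in analytic rank $1$}

Let $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq4$, let $F$ be its Hecke field, of discriminant $D_F$, and let $\MM$ be the self-dual twist of the motive attached to $f$ by Scholl (\cite{Sch}).

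\subsubsection{Assumptions}

The following conditions on $f$ and the prime $p$ are in force throughout.

\begin{assumption}\label{ass}
For every prime $\p$ of $F$ above $p$:
\begin{enumerate}
\item $N\geq3$ is square-free and $p\nmid6ND_F$;
\item $k\equiv2\pmod{2(p-1)}$;
\item $a_p\not\equiv0,1\pmod\p$;
\item no other normalized eigenform in $S_k(\Gamma_0(N))$ is congruent to $f$ modulo $\p$;
\item the image of the $\p$-adic representation of $f$ contains $\SL_2(\cO_\p)$;
\item the residual representation at $\p$ is ramified at every prime dividing $N$.
\end{enumerate}
\end{assumption}

These are among the hypotheses of \cite[Theorem B]{LV}, with (5) and (6) coming from the big image and ramification conditions imposed there. For an imaginary quadratic field $K$, let $f^K$ be the twist of $f$ by the character $\epsilon_K$ of $K$. Our conjectural hypothesis is this one:
\begin{itemize}
\item[(\texttt{reg})] for some imaginary quadratic field $K$ in which all primes dividing $Np$ split and such that $L(f^K,k/2)\neq0$, the $p$-adic regulator is injective on $H^1_\mot(K,\MM)\otimes_\Q\Q_p$.
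\end{itemize}
It holds if the $p$-adic regulators of $\MM$ and $\MM(f^K)$ over $\Q$ are injective (\S\ref{motive}). Both are assumed to be bijective in the detailed form of \cite[Theorem B]{LV}, which closes \S4 of that paper. We do not need the further hypotheses made there on integral regulators and on Abel--Jacobi maps.

\subsubsection{Statement}

The condition $r_{\mathrm{an}}(\MM)=1$ means that $L(f^\sigma,s)$ has a simple zero at $s=k/2$ for each $\sigma:F\hookrightarrow\R$; by \cite[Corollary 0.3.5]{ZhS}, one $\sigma$ suffices.

\begin{ThmA}[$p$-TNC for $\MM$]
Suppose that $r_{\mathrm{an}}(\MM)=1$ and that \textup{(\texttt{reg})} holds. Then:
\begin{enumerate}
\item $\dim_FH^1_\mot(\Q,\MM)=1$;
\item the Shafarevich--Tate groups $\Sha_p^{\mathrm{BK}}(\Q,\MM)$ of Bloch--Kato and $\Sha_p^{\mathrm{Nek}}(\Q,\MM)$ of Nekov\'a\v r coincide;
\item the $p$-part of the TNC for $\MM$ is true.
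\end{enumerate}
\end{ThmA}

Part (3) includes the rationality conjecture. Its explicit form is \eqref{explicit} below.

\subsection{Kolyvagin's conjecture in higher weight}

\subsubsection{Statements}

Fix $\p\,|\,p$ and an imaginary quadratic field $K$ in which all primes dividing $Np$ split. Let $T$ be the self-dual $\cO_\p$-lattice of \S\ref{lattices}. Heegner cycles give a class $y_K\in H^1_f(K,T)$ and derived classes $c_M(n)\in H^1(K,T/p^M)$. The next two results do not use (\texttt{reg}).

\begin{ThmB}[Kolyvagin's conjecture]
There is a Kolyvagin integer $n$ with $c_1(n)\neq0$.
\end{ThmB}

\begin{ThmC}
If $y_K\neq0$, then $H^1_f(K,T)$ is free of rank $1$ and
\[ \len\Sha^{\mathrm{BK}}_\p(K,\MM)=2\len\bigl(H^1_f(K,T)/\cO_\p y_K\bigr). \]
\end{ThmC}

\subsubsection{Strategy of proof}

The overall plan is that of \cite{LV}: deduce Theorem B from weight $2$, compute the Shafarevich--Tate group over $K$, and conclude with S.-W. Zhang's Gross--Zagier formula and the rank $0$ formula for $f^K$. The simplification lies in the first two steps.

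In \cite{LV}, the passage to weight $2$ uses the Hida family through $f$, Howard's big Heegner points (\cite{Ho2}) and the specialization theorems of Castella and Ota (\cite{Cas}, \cite{Ota}). We use the following observation instead. The Heegner cycle over a CM curve $E$ is the polynomial function $e(v,\sqrt{D_K}\,v)^{k/2-1}$ on the Tate module of $E$, where $e$ is the Weil pairing. The exponent is a positive multiple of $p-1$. By Fermat's little theorem, this function is congruent to $0$ on the two lines of $E[p]$ that are stable under complex multiplication and to $1$ elsewhere. It is therefore a divisor of Heegner points on $X_0(Np)$.

For the second step, \cite{LV} relies on Nekov\'a\v r's finiteness theorem (\cite{Ne1}) and on Masoero's structure theorem (\cite{Mas}), which uses the Cassels--Flach pairing. We need none of these three. Propositions \ref{core} and \ref{induction} give rank, finiteness and exact order together.

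Beyond standard facts, we quote four results. Theorems \ref{weight2} (W. Zhang, Skinner--Zhang), \ref{GZ} (S.-W. Zhang) and \ref{IMC} (Kato, Skinner--Urban) are also inputs to \cite{LV}. Theorem \ref{ohta} (Ohta, Perrin-Riou) fixes the integral structure at $p$ and plays no part in Theorems B and C. Families of modular forms occur only inside the proofs of these quoted results. From \cite{LV} we take definitions but no results.

\subsection{Relation to the existing literature}

Longo, Pati and Vigni (\cite{LPV}), building on work of Wang (\cite{Wa}), proved analogues of Theorems A and B by level raising; see \cite{DaR} for Kolyvagin's conjecture at non-ordinary primes. The paper \cite{LPV} requires $p>k+1$, whereas Assumption \ref{ass} forces $p<k$.

The evaluation map of \S\ref{evaluation} is classical in the cohomology of arithmetic groups (Ash--Stevens \cite{AS}, Hida \cite{Hi}). Chida and Hsieh (\cite{CH}) used congruences with weight $2$ for Gross points. Heegner classes of different weights are compared along $p$-adic towers in \cite{Ota} and \cite{JLZ}. Lemma \ref{ev} can be seen as the bottom layer of such a comparison; the point here is that this layer is elementary and sufficient.

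In weight $2$, the passage from Theorem B to Theorem C is due to Kolyvagin (see \cite{McC}), and Zanarella (\cite{Za}) carried it out in Howard's axiomatic setting (\cite{Ho1}). Lemmas \ref{cheb} and \ref{switch} are versions of lemmas in \cite[\S\S1.5--1.6]{Ho1}. Proposition \ref{core} uses Kolyvagin's exchange of primes, and takes the place of the connectedness of core vertices in Mazur--Rubin (\cite{MR}).

\subsection{Notation and conventions}

Put $r=k/2$ and $j=r-1$, so that $j$ is a positive multiple of $p-1$. We work with one prime $\p\,|\,p$ at a time and write $\cO=\cO_\p$; it has uniformizer $p$. Lengths are taken over $\cO$. For $x,y\in(F\otimes_\Q\C)^\times$, the notation $x\sim y$ means that $x/y$ lies in $F^\times$ and is a unit at $\p$. An $L$-value or a Petersson norm of $f$ is viewed in $F\otimes_\Q\C$ by listing its values on all the conjugates $f^\sigma$.

The field $K$ is as above, $D_K$ is its discriminant, $u=\#\cO_K^\times/2$, and $K_n$ is its ring class field of conductor $n$. Complex conjugation is $\tau$; the \emph{sign} of an eigenvector of $\tau$ is its eigenvalue.

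\section{The TNC for the motive of $f$}

\subsection{Motivic cohomology}\label{motive}

As in \cite[\S2]{LV}, $H^1_\mot(L,\MM)$ is the $f$-isotypic summand of the Chow group, with coefficients in $F$, of those null-homologous cycles of codimension $r$ on the Kuga--Sato variety over $L$ for which the Gillet--Soul\'e height $\langle\cdot,\cdot\rangle_L$ is defined. We divide both the height and the Poincar\'e pairing by the degree of $X(N)\to X_0(N)$. This only rescales the isomorphism $\MM\simeq\MM^\vee(1)$ and does not affect the TNC.

The twisting correspondence identifies the realizations of $\MM\otimes\epsilon_K$ and $\MM(f^K)$. Composed with its transpose, it is a Hecke operator with non-zero eigenvalue on $f$. Hence it embeds $H^1_\mot(K,\MM)^-$ in $H^1_\mot(\Q,\MM(f^K))$, compatibly with regulators. Also, $H^1_\mot(K,\MM)^+=H^1_\mot(\Q,\MM)$.

\subsection{Lattices}\label{lattices}

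We regard open modular curves as stacks. Since $p\nmid\#\GL_2(\F_3)$, one may equally add a full level $3$ structure and take invariants. Let $\LL$ be the sheaf whose stalk at an elliptic curve $E$ consists of the homogeneous polynomials of degree $2j$ on $T_pE$ with coefficients in $\Z_p(j)$. Its dual for the pairing induced from $H^1(E)^{\otimes2j}$ is the subsheaf $\LL'$ spanned, in any coordinates, by the $\binom{2j}{a}X^aY^{2j-a}$.

Let $h\in\{f,f^K\}$, of level $N_h$. Put $H_h=H^1(Y_0(N_h)_{\bar\Q},\LL(1))\otimes\cO$. The $\p$-adic realization $V_h$ is the $h$-isotypic quotient of $H_h[1/p]$. Let $T_h\subset V_h$ be the image of $H_h$, and let $A_h=V_h/T_h$. We omit the subscript when $h=f$. For $\ell\nmid N_hp$, arithmetic Frobenius has trace $\ell^{-j}a_\ell(h)$ and determinant $\ell$ on $T_h$. Let $\m$ be the ideal generated by $p$ and the $T_\ell-a_\ell(h)$ for all $\ell\nmid N_h$, including $\ell=p$.

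\begin{lemma}\label{lattice}
\begin{enumerate}
\item $T_h$ is the image of $H^1(Y_1(N_h)_{\bar\Q},\LL'(1))\otimes\cO$ under the trace map.
\item $T=H_\m$, and the Poincar\'e pairing $T\times T\to\cO(1)$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\m$ is not Eisenstein, so localizing at $\m$ kills $H^0$, $H^2_c$ and boundary cohomology, also modulo $p$. After localization, therefore, $H^1=H^1_c$ is torsion-free and pull-back from $Y_0(N_h)$ to $Y_1(N_h)$ is injective modulo $p$. Dually, the trace is surjective.

In suitable bases, an isogeny of degree $p^m$ acts by $(X,Y)\mapsto(p^aX,p^bY)$ with $b\geq m/2$. For large $m$ it pulls $\LL$ back into $\LL'$. Thus $T_p^m$, which is invertible after localization, factors through the cohomology of $\LL'$. So $\LL'$ and $\LL$ have the same localized cohomology. This proves (1) and, by Poincar\'e duality, the self-duality of $H_\m$.

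Let $f'$ be a newform contributing to $H_\m$. It has the same residual representation as $f$, so its level is $N$ by Assumption \ref{ass}(6). For $q\,|\,N$, the Frobenius eigenvalue on the inertia coinvariants of $T/p$ determines $a_q(f')$ modulo $\p$. Hence $f'\equiv f$, so $f'=f$ by Assumption \ref{ass}(4), and $H_\m=T$.
\end{proof}

Since $\SL_2(\cO)$ is perfect, it lies in the image of $G_L$ for every solvable $L/\Q$. For such $L$ we get $H^0(L,T/p)=0$, and $H^1(L,T)$ is torsion-free.

\subsection{Local Galois cohomology}

Let $\alpha$ be the unit root of $X^2-a_pX+p^{k-1}$, and note that $a_p(f^K)=a_p$. At $p$ there is an exact sequence
\[ 0\longrightarrow T_h^+\longrightarrow T_h\longrightarrow T_h^-\longrightarrow0 \]
in which $T_h^+(-r)$ and $T_h^-(j)$ are unramified of rank $1$, with Frobenius acting by $\alpha^{-1}$ and $\alpha$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Let $\ell\neq p$ and let $L/\Q_\ell$ be finite, and unramified if $\ell\,|\,N_h$. Then $H^1(L,T_h)=H^1_f(L,T_h)=H^1_\ur(L,T_h)$, this group maps onto $H^1_\ur(L,T_h/p^M)$, and $H^1_f(L,A_h)=H^1_\ur(L,A_h)=0$.
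\item Let $L/\Q_p$ be unramified of $p$-power degree. Then $H^0(L,T_h^-/p)=0$ and $H^1_f(L,T_h)=H^1(L,T_h^+)$. The image of this group in $H^1(L,T_h/p^M)$ is the kernel of the map to $H^1(L,T_h^-/p^M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertia group $I$ acts trivially, or through $\epsilon_K$, or unipotently and non-trivially modulo $p$. In each case $A_h^I$ is divisible, so $H^1(I,T_h)$ is torsion-free and $(T_h/p^M)^I=T_h^I/p^M$. No Frobenius eigenvalue on $V_h^I$ has absolute value $1$, so $V_h$ has no cohomology over $L$. The assertions follow.

(2) The first claim holds because $\alpha\not\equiv1$ and $(p-1)\,|\,j$. Hence $H^1(L,T_h^-)$ is torsion-free and, by duality, $H^2(L,T_h^+)=0$. Finally, $H^1_f(L,V_h)=H^1(L,V_h^+)$ by the dimension formulas of \cite[Corollary 3.8.4]{BK}.
\end{proof}

The de Rham realization of $\MM(h)$ has $\mathrm{Fil}^0$ spanned by $\omega_h=(2\pi i)^{k-1}h(z)\,dz\wedge dz_1\wedge\dots\wedge dz_{k-2}$. Let $\omega_h^*$ be the dual basis of the tangent space $t_h$. Inside $t_h\otimes_FF_\p=\mathbf D_{\mathrm{dR}}(V_h^+)$ we have the lattice $\mathbf D_h=(T_h^+(-r)\otimes W(\bar\F_p))^{G_{\Q_p}}$.

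\begin{theorem}[Ohta, Perrin-Riou]\label{ohta}
\begin{enumerate}
\item $\mathbf D_h=\cO\,\omega_h^*$.
\item The Bloch--Kato logarithm maps $H^1(\Q_p,T_h^+)$ isomorphically onto $j!\,p^r\mathbf D_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the analogue of the fact that the Manin constant is prime to $p$. It is Ohta's integral Eichler--Shimura isomorphism (\cite{Oh}) in weight $k$: see \cite[Propositions 7.3.1 and 10.1.1(1)]{KLZ}, where the lattice is the one in Lemma \ref{lattice}(1).

Part (2) is the interpolation formula for the Coleman map of an unramified module (\cite[Theorem 8.2.3]{KLZ}). As $\alpha\not\equiv1$, this map is an isomorphism and the Iwasawa $H^2$ vanishes. It therefore specializes to an isomorphism $H^1(\Q_p,T_h^+)\simeq\mathbf D_h$, which is $\pm\frac1{j!}\cdot\frac{1-\alpha p^{-r}}{1-p^j/\alpha}\cdot\log$.
\end{proof}

\subsection{Periods}

Intersect $T_h$ with the Betti realization, and let $\gamma_h^\pm$ be bases, over the localization of $\cO_F$ at $\p$, of the two eigenspaces of complex conjugation. Define $\Omega_h^\pm\in(F\otimes\C)^\times$ by requiring that $\gamma_h^\pm$ map to $\Omega_h^\pm\omega_h^*$ in $t_h\otimes\C$. By Lemma \ref{lattice}(1), these are the canonical periods of $h$ used in \cite{SU}, multiplied by the power of $2\pi i$ that belongs to the point $s=r$.

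\begin{lemma}\label{periods}
$\Omega_f^+\,\Omega_{f^K}^+\sim\pi^k(f,f)/\sqrt{|D_K|}$, where $(f,f)=\int_{Y_0(N)(\C)}|f|^2y^{k-2}\,dx\,dy$.
\end{lemma}

\begin{proof}
Write $[\cdot,\cdot]$ for the Poincar\'e pairing, which is alternating, and extend $\tau$ linearly over $\C$. Expanding $\omega_f$ in the basis $\gamma_f^\pm$ gives
\[ [\gamma_f^+,\gamma_f^-]\cdot[\omega_f,\tau\omega_f]=\pm2\,\Omega_f^+\Omega_f^-. \]
Lemma \ref{lattice}(2) gives $[\gamma_f^+,\gamma_f^-]\sim2\pi i$. Since $\omega_f$ is defined over $\R$,
\[ [\omega_f,\tau\omega_f]=\pm(2\pi i)^{1-k}\int\omega_f\wedge\bar\omega_f=\pm(4\pi)^{k-1}(f,f). \]
Thus $\Omega_f^+\Omega_f^-\sim i\pi^k(f,f)$.

Scale the isomorphism between the realizations of $\MM(f^K)$ and $\MM\otimes\epsilon_K$ so that $\omega^*_{f^K}$ corresponds to $\sqrt{D_K}\,\omega_f^*$. The lattices $T_{f^K}$ and $T\otimes\epsilon_K$ are homothetic, being residually irreducible. They are equal by Theorem \ref{ohta}(1), because $\sqrt{D_K}\in\Z_p^\times$. Hence $\Omega^+_{f^K}\sim\Omega_f^-/\sqrt{D_K}$.
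\end{proof}

\subsection{A reformulation of $p$-TNC}

The fundamental line of $\MM$ is
\[ \Delta=\Det_F^{-1}H^1_\mot(\Q,\MM)\otimes\Det_FH^1_\mot(\Q,\MM)^*\otimes t_f\otimes(F\gamma_f^+)^{-1}. \]
The height and the period map trivialize $\Delta\otimes_\Q\R$; let $\zeta$ correspond to $L^*(\MM,0)^{-1}$. The $\p$-part of the TNC asserts that $\zeta\in\Delta$ and that $\zeta$ is a basis of $\Det_\cO\mathbf R\Gamma_c(\Z[1/Np],T)$, under the identification of $\Delta\otimes_FF_\p$ with $\Det\mathbf R\Gamma_c(\Z[1/Np],V)$ given by the regulator (\cite{FPR}, \cite[\S3]{BF}). It does not depend on the lattice. Recall that $\Sha_\p^{\mathrm{BK}}(L,\MM)$ is the quotient of $H^1_f(L,A)$ by its divisible part.

\begin{proposition}\label{reformulation}
Suppose that $H^1_\mot(\Q,\MM)=FP$, that $\langle P,P\rangle_\Q$ is invertible and that the regulator of $P$ is a basis of $H^1_f(\Q,T)$. Then the $\p$-part of the TNC is equivalent to
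\begin{equation}\label{explicit}
\frac{(k/2-1)!\cdot L^*(\MM,0)}{\Omega_f^+\cdot\langle P,P\rangle_\Q}\sim p^{\,\lambda},\qquad\lambda=\len\Sha^{\mathrm{BK}}_\p(\Q,\MM).
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta=P^{-1}\otimes P^*\otimes\omega_f^*\otimes(\gamma_f^+)^{-1}$, so that $\zeta=\Omega_f^+\langle P,P\rangle_\Q L^*(\MM,0)^{-1}\beta$. Consider the triangle
\[ \mathbf R\Gamma_c(\Z[1/Np],T)\longrightarrow C\longrightarrow T^{\tau=1}\oplus\mathbf R\Gamma(\Q_p,T^+)\oplus\bigoplus_{q|N}\mathbf R\Gamma(\F_q,T^{I_q}), \]
where $C$ is the Selmer complex with the local conditions on the right. By Lemma \ref{local} and global duality, the non-zero cohomology groups of $C$ are $H^1(C)=H^1_f(\Q,T)$ and $H^2(C)=H^1_f(\Q,A)^\vee$. So $\Det C$ has basis $p^{-\lambda}P^{-1}\otimes P^*$.

The inverse determinants of the local terms contribute $(\gamma_f^+)^{-1}$ at $\infty$ and $1$ at each $q\,|\,N$. At $p$ they contribute the lattice
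\[ \det\bigl(1-\varphi\mid\mathbf D_{\mathrm{cris}}(V)\bigr)\cdot\log H^1(\Q_p,T^+)=(1-\alpha p^{-r})(1-p^j/\alpha)\cdot j!\,p^r\cO\,\omega_f^*=j!\,\cO\,\omega_f^*, \]
by Theorem \ref{ohta}. Hence $\Det\mathbf R\Gamma_c(\Z[1/Np],T)$ has basis $j!\,p^{-\lambda}\beta$.
\end{proof}

\begin{remark}
In \cite{LV} the zeta element is divided by $(k/2-1)!$ and the Tamagawa ideal at $p$ is taken to be trivial. The equality proved there as $p$-TNC is again \eqref{explicit}. We keep the normalization of \cite{BK} and \cite{FPR}, in which the factorial comes from the place $p$.
\end{remark}

\section{Kolyvagin's conjecture for $f$}

\subsection{Heegner cycles}

Let $\mathscr F$ be a lisse sheaf on an open modular curve $Y$, let $x\in Y(L)$ and let $\xi\in\mathscr F_x$ be Galois invariant. The Gysin map sends $\xi$ to $H^2(Y_L,\mathscr F(1))$. As $H^2(Y_{\bar\Q},\mathscr F(1))=0$, we obtain a class
\[ [x,\xi]\in H^1\bigl(L,H^1(Y_{\bar\Q},\mathscr F(1))\bigr). \]
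This construction extends to Galois invariant sums of pairs $(x,\xi)$. It commutes with maps of sheaves, with finite \'etale pull-back and push-forward, and with reduction at good primes.

Fix an ideal $\mathcal N\subset\cO_K$ with $\cO_K/\mathcal N\simeq\Z/N$. For $n$ prime to $NpD_K$, let $x_n\in Y_0(N)(K_n)$ be the corresponding Heegner point of conductor $n$, with elliptic curve $E_n=\C/(\Z+n\cO_K)$. The Weil pairing gives a quadratic form
\[ Q:T_pE_n\longrightarrow\Z_p(1),\qquad Q(v)=e\bigl(v,\sqrt{D_K}\,v\bigr). \]
Let $y_n\in H^1(K_n,T)$ be the image of $[x_n,Q^j]$, and put $y_K=\cores_{K_1/K}y_1$.

The $H^1\otimes H^1$-component of the graph of $n\sqrt{D_K}$ has class $\pm nQ$, and Scholl's projector symmetrizes its $j$-th power. So, up to a $p$-adic unit, $y_n$ is the Abel--Jacobi image of the Heegner cycle of conductor $n$, summed over the points of $X(N)$ above $x_n$ (\cite[Ch.~II, \S\S2--3]{Ne2}). In particular, $y_n\in H^1_f(K_n,T)$ (\cite[Theorem 3.1]{Ne3}).

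Let $\ell\nmid nNp$ be inert in $K$. Fix a place of $\bar\Q$ above $\ell$, with arithmetic Frobenius $\Phi$. By Lemma \ref{local}(1), the localizations of $y_n$ and $y_{n\ell}$ at this place lie in $H^1_\ur=T/(\Phi^2-1)T$. Put $u_1=u$ and $u_n=1$ for $n>1$, and let $\varepsilon$ be the root number of $f$. We have the usual relations (cf.\ \cite[\S6]{Ne1}):
\begin{align}
u_n\cores_{K_{n\ell}/K_n}y_{n\ell}&=\ell^{-j}a_\ell\,y_n,\label{norm}\\
\loc(\sigma y_{n\ell})&=\Phi\loc(\sigma y_n)&&\text{for all $\sigma\in\Gal(K_{n\ell}/K)$},\label{congruence}\\
\tau y_n&=-\varepsilon\,\sigma y_n&&\text{for some $\sigma\in\Gal(K_n/K)$}.\label{conjugation}
\end{align}
They hold integrally for every $p$ under consideration. Indeed, they follow from the relations among the points $x_n$ (\cite[Propositions 3.7 and 5.3]{Gr}), because $Q\circ\phi=\deg(\phi)\,Q$ for an isogeny $\phi$ commuting with $K$. In \eqref{congruence}, the isogeny $E_n\to E_{n\ell}$ reduces to Frobenius, and its degree $\ell$ matches the action of $\Phi$ on $\Z_p(1)$.

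\subsection{Kolyvagin classes}

A \emph{Kolyvagin prime of index $\geq M$} is a prime $\ell\nmid Np$, inert in $K$, such that $p^M$ divides $\ell+1$ and $a_\ell$ in $\cO$. Let $\Lambda_M$ be the set of square-free products of such primes. The \emph{Kolyvagin integers} are the elements of $\Lambda_1$.

For $n\in\Lambda_M$, let $L_n$ be the maximal $p$-extension of $K$ in $K_n$. Then $\Gal(L_n/L_1)=\prod_{\ell|n}G_\ell$, where the inertia group $G_\ell=\langle\sigma_\ell\rangle$ is cyclic of order $q_\ell$, the $p$-part of $\ell+1$. Put $z_n=u_n^{-1}\cores_{K_n/L_n}y_n$. Relations \eqref{norm} and \eqref{congruence} become
\begin{equation}\label{euler}
\cores_{L_{n\ell}/L_n}z_{n\ell}=\ell^{-j}a_\ell\,z_n,\qquad\loc(\sigma z_{n\ell})=\frac{\ell+1}{q_\ell}\,\Phi\loc(\sigma z_n).
\end{equation}
Let $D_\ell=\sum_{i<q_\ell}i\sigma_\ell^i$ and $\mathcal D_n=\sum_\gamma\gamma\prod_{\ell|n}D_\ell$, where $\gamma$ runs over lifts of the elements of $\Gal(L_1/K)$. Since $(\sigma_\ell-1)D_\ell=q_\ell-\sum_i\sigma_\ell^i$, the class $\mathcal D_nz_n$ is $\Gal(L_n/K)$-invariant modulo $p^M$. It is therefore the restriction of a unique class
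\[ c_M(n)\in H^1(K,T/p^M). \]
These are the customary Kolyvagin classes: modulo $q_\ell$, the derivative operator of a cyclic group of order $\ell+1$ is $D_\ell$ times the norm of the prime-to-$p$ part. By \eqref{conjugation} and $\tau D_\ell\tau\equiv-D_\ell$, the class $c_M(n)$ has sign $-\varepsilon(-1)^{\nu(n)}$, where $\nu(n)$ is the number of prime factors of $n$. Note that $c_M(1)$ is the reduction of $u^{-1}y_K$.

\subsection{Kolyvagin classes in weight $2$}

The representation $T/p$ is irreducible and modular, has conductor $N$ and cyclotomic determinant, and has an unramified quotient at $p$. By weight and level optimization (\cite[Theorem 3.15]{DDT}), it arises from a newform $g$ of weight $2$ and trivial character. The level $N_g$ is $N$ if $T/p$ is finite at $p$, and $Np$ otherwise. Comparing unramified quotients at $p$ shows that $g$ is ordinary and that $a_p(g)$ and $a_p$ have the same image $a\in\bar\F_p\smallsetminus\{0,1\}$. In particular, $a_p(g)=-1$ if $N_g=Np$.

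Let $J_0(N_g)\to A_g$ be the abelian variety of $g$ with its parametrization, chosen as in \cite{ZhW} and \cite{SZ}, and let $B=T_pA_g\otimes_{\cO_g}\bar\F_p$, where $\cO_g$ is the ring of integers of the Hecke field of $g$. Let $b_n\in H^1(K_n,B)$ be the Kummer class of the Heegner point of conductor $n$ on $X_0(N_g)$. The forms $f$ and $g$ have the same Kolyvagin integers. Applying the recipe above to $b_n$ gives classes $c_1(g,n)\in H^1(K,B)$.

\begin{theorem}[W. Zhang, Skinner--Zhang]\label{weight2}
Let $p\geq5$, let $N>1$ be square-free and prime to $p$, and let all primes dividing $Np$ split in $K$. Let $g$ be a newform of weight $2$ and trivial character whose residual representation is ramified at all primes dividing $N$ and has image containing $\SL_2$ of its field of traces. Suppose that
\begin{enumerate}
\item $g$ has level $N$ and is ordinary at $p$, or
\item $g$ has level $Np$, $a_p(g)=-1$ and the residual representation is not finite at $p$.
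\end{enumerate}
Then $c_1(g,n)\neq0$ for some Kolyvagin integer $n$.
\end{theorem}

\begin{proof}
These are \cite[Theorems 9.1 and 9.3]{ZhW} and \cite[Theorem 11.1]{SZ}, with $N^-=1$. As in \cite{LV}, surjectivity of the residual representation in \cite{ZhW} is understood subject to its determinant being cyclotomic; compare Hypothesis $\clubsuit$ of \cite{SZ}.
\end{proof}

\subsection{Evaluation at $p$-torsion points}\label{evaluation}

We drop the $\Gamma_0(N)$-structure from the notation. Let $\pi_1,\pi_2:Y_0(Np)\to Y_0(N)$ send $(E,C)$ to $E$ and to $E/C$. For $R\in\LL_E$ and a generator $v$ of $C\subset E[p]$, the value $R(v)$ lies in $\F_p(j)=\F_p$. It does not depend on $v$, since $(p-1)\,|\,2j$. This defines a map of sheaves $\LL\to\pi_{1*}\F_p$, and hence a Galois equivariant map
\[ \ev:H^1\bigl(Y_0(N)_{\bar\Q},\LL(1)\bigr)\longrightarrow H^1\bigl(Y_0(Np)_{\bar\Q},\F_p(1)\bigr). \]
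Write $p\cO_K=\mathfrak P\bar{\mathfrak P}$. Then $x_n'=(E_n,E_n[\mathfrak P])$ and $x_n''=(E_n,E_n[\bar{\mathfrak P}])$ are Heegner points of conductor $n$ on $Y_0(Np)$.

\begin{lemma}\label{ev}
\begin{enumerate}
\item $\ev\circ\,T_\ell=T_\ell\circ\ev$ for $\ell\nmid Np$, and $\ev\circ\,T_p=U_p\circ\ev$.
\item $\ev$ takes $[x_n,Q^j]$ to the class of the divisor $\pi_1^*x_n-x_n'-x_n''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to compare the correspondences on local sections. With $\phi_C:E\to E/C$, these are
\[ (T_\ell R)(E)=\sum_{\#C=\ell}R(E/C)\circ\phi_C,\qquad(U_pt)(E,C_0)=\sum_{\#C=p,\ C\neq C_0}t\bigl(E/C,\phi_C(C_0)\bigr). \]
Evaluate the first sum at a generator $v$ of $C_0$. If $C\neq C_0$, then $\phi_C(v)$ generates $\phi_C(C_0)$. If $C=C_0$, then $\phi_C(v)=0$, and the term vanishes because $R$ has positive degree.

(2) For $v\in E_n[p]\smallsetminus\{0\}$, we have $Q(v)=0$ exactly when $v$ is an eigenvector of $\sqrt{D_K}$, that is, when $v$ generates $E_n[\mathfrak P]$ or $E_n[\bar{\mathfrak P}]$. For all other $v$ we have $Q(v)^j=1$.
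\end{proof}

\begin{proposition}\label{transfer}
There are a Galois equivariant map $\Psi:T/p\to B$ and elements $\theta_n\in\bar\F_p[\Gal(K_n/K)]$ of non-zero augmentation such that $\Psi(y_n)=\theta_nb_n$.
\end{proposition}

\begin{proof}
The quotient of $H^1(Y_0(N_g)_{\bar\Q},\F_p(1))$ by $J_0(N_g)[p]$ is Eisenstein. So the parametrization of $A_g$ extends to a Hecke equivariant map $\phi_g$ from this group to $B$, and $\phi_g$ sends the class of a point to its Kummer class. Define $\psi$ on $H^1(Y_0(Np)_{\bar\Q},\F_p(1))$ by
\[ \psi=\phi_g\circ(\pi_{2*}-a^{-1}\pi_{1*})\ \text{ if $N_g=N$},\qquad\psi=\phi_g\ \text{ if $N_g=Np$}. \]
In both cases $\psi U_p=a\psi$; in the first, use $\pi_{1*}U_p=p\,\pi_{2*}$ and $\pi_{2*}U_p=T_p\pi_{2*}-\pi_{1*}$. By Lemma \ref{ev}(1), the $\cO$-linear extension of $\psi\circ\ev$ kills $\m H$. By Lemma \ref{lattice}(2), it induces a map $\Psi$ on $H/\m H=T/p$.

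We compute $\Psi(y_n)$ from Lemma \ref{ev}(2). Let $\sigma\in\Gal(K_n/K)$ be the element that acts on Heegner points by $E\mapsto E/E[\mathfrak P]$. If $N_g=N$, then $\pi_{2*}$ and $\pi_{1*}$ take our divisor to $(T_p-\sigma-\sigma^{-1})x_n$ and $(p-1)x_n$. Thus
\[ \theta_n=a+a^{-1}-\sigma-\sigma^{-1}, \]
whose augmentation is $(a-1)^2/a\neq0$. If $N_g=Np$, then $\phi_g\pi_1^*=0$ and $\phi_gw_p=-a_p(g)\phi_g=\phi_g$. Taking $b_n$ to be the class of $x_n'$ and using $w_px_n'=\sigma x_n''$, we get $\theta_n=-1-\sigma^{-1}$, whose augmentation is $-2$.
\end{proof}

\subsection{Proof of Theorem B}

Corestrict the equality $\Psi(y_n)=\theta_nb_n$ to $L_n$ and apply $u_n^{-1}\mathcal D_n$. The derived class of $b_n$ is Galois invariant, so $\theta_n$ acts on it through its augmentation. Thus $\Psi(c_1(n))$ is $c_1(g,n)$ times a non-zero scalar. By Theorem \ref{weight2}, it is non-zero for some $n$.\qed

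\section{The $p$-part of the TNC}

\subsection{Local behaviour of Kolyvagin classes}

Put $W_M=T/p^M$ and $R_M=\cO/p^M$. Let $\ell\in\Lambda_M$ be prime, and let $K_{(\ell)}$ be the completion of $K$ at $\ell$. Its Galois group acts trivially on $W_M$, and $\Phi$ has eigenvalues $1$ and $-1$. The group $H^1(K_{(\ell)},W_M)$ is the direct sum of the unramified classes and the \emph{transverse} classes $\mathrm{Hom}(G_\ell,W_M)$. Both summands are isotropic for the local Tate pairing, and each of their eigenspaces for $\tau$ is free of rank $1$ (cf.\ \cite[\S\S1.1--1.2]{Ho1}). Hence, for each sign $s$,
\begin{equation}\label{plane}
H^1(K_{(\ell)},W_M)^s=R_M\oplus R_M,\quad\text{with pairing }\bigl((x,y),(x',y')\bigr)\mapsto xy'+x'y.
\end{equation}

For $n\in\Lambda_M$, let $S_M(n)\subset H^1(K,W_M)$ consist of the classes that are transverse at the primes dividing $n$ and lie in the image of $H^1_f(K_v,T)$ at all other $v$. Each of these local conditions is its own annihilator (\cite[Proposition 3.8]{BK}), and $S_M(1)=H^1_f(K,A)[p^M]$. For $M'\leq M$, the injection $W_{M'}\to W_M$ gives identifications
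\[ S_{M'}(n)=S_M(n)[p^{M'}],\qquad c_{M'}(n)=p^{M-M'}c_M(n). \]
The next result is well known for large $p$. We include a proof because here $p<k$.

\begin{proposition}\label{KS}
Let $n\in\Lambda_M$. Then $c_M(n)\in S_M(n)$. If $\ell\nmid n$ is a prime in $\Lambda_M$, then $\loc_\ell c_M(n)$ and $\loc_\ell c_M(n\ell)$ have the same order.
\end{proposition}

\begin{proof}
At $v\nmid np$, both the extension $L_n/K$ and the class $\mathcal D_nz_n$ are unramified, and we apply Lemma \ref{local}(1). Let $w\,|\,v\,|\,p$. By Lemma \ref{local}(2), the class $\mathcal D_nz_n$ dies in $H^1(L_{n,w},T^-/p^M)$, and $H^1(K_v,T^-/p^M)$ injects into this group. This gives the condition at $v$. If $\ell'\,|\,n$, then $G_{\ell'}$ acts trivially on unramified local classes, so $D_{\ell'}$ multiplies them by $\binom{q_{\ell'}}2\equiv0$. Hence $c_M(n)$ is transverse at $\ell'$.

For the second claim, write $G,\sigma,q$ for $G_\ell,\sigma_\ell,q_\ell$, and let $N_G=\sum_i\sigma^i$. Put $x=\mathcal D_nz_n$, viewed as a cocycle, $y=\mathcal D_nz_{n\ell}$ and $a'=\ell^{-j}a_\ell$. The prime $\ell$ splits completely in $L_n/K$. By Shapiro's lemma, $y$ is represented by a cocycle $\tilde y:G_{L_n}\to T[G]$. As $y$ is unramified, we may suppose that $\tilde y$ vanishes on inertia at our place above $\ell$. Then $\tilde y(\Phi^2)=tN_G$, where $t\in T$ represents $\loc y$. By \eqref{euler}, there are $t',b\in T$ such that
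\[ qt=(\ell+1)\Phi\,x(\Phi^2)+q(\Phi^2-1)t' \]
and the augmentation of $\tilde y$ is $a'x+\partial b$. Evaluate this augmentation at $\Phi^2$. On $T$ we have $(\ell+1)\Phi-a'=\ell\Phi^{-1}(\Phi^2-1)$, and $\Phi^2-1$ is injective. We find
\[ b=\ell\Phi^{-1}x(\Phi^2)+qt'\equiv-\Phi\,x(\Phi^2)\pmod{p^M}. \]

The cocycle $\tilde y-\partial b$ takes values in $T\otimes I$, where $I\subset\Z[G]$ is the augmentation ideal. Let $c$ be its image in $W_M\otimes I/I^2=W_M$. Since $D_\ell(\sigma-1)\equiv-N_G$ and $D_\ell I^2\equiv0$ modulo $p^M$, the restriction of $c$ to $L_{n\ell}$ is $\pm D_\ell y$. So $\pm c$ is the restriction of $c_M(n\ell)$ to $L_n$. Its value on a lift of $\sigma$ to inertia is $\pm b$. The transverse class $\loc_\ell c_M(n\ell)$ therefore has the order of $x(\Phi^2)$ in $W_M$, which is the order of $\loc_\ell c_M(n)$.
\end{proof}

\subsection{Changing one local condition}

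\begin{lemma}\label{cheb}
Let $c^\pm\in H^1(K,W_M)^\pm$. There are infinitely many primes $\ell\in\Lambda_M$ such that $\loc_\ell$ preserves the orders of $c^+$ and $c^-$.
\end{lemma}

\begin{proof}
Ignore a class that is zero, and replace the others by multiples of order $p$, which lie in $H^1(K,W_1)$. Let $L=K(W_M)$. Since $-1\in\Gal(L/K)$, these classes restrict to non-zero homomorphisms $G_L\to W_1$. Their images span $W_1$, by irreducibility. Hence the homomorphisms $\gamma\mapsto c^\pm((\tau\gamma)^2)=(1\pm\tau)c^\pm(\gamma)$ on $G_L$ are non-zero. A group is not the union of two proper subgroups, so some $\gamma$ lies in neither kernel. Take $\ell$ with Frobenius $\tau\gamma$ in the extension of $L$ cut out by the classes.
\end{proof}

\begin{lemma}\label{switch}
Let $n\ell\in\Lambda_M$ with $\ell$ prime, and let $s$ be a sign. Then $\loc_\ell$ has the same kernel on $S_M(n)^s$ and on $S_M(n\ell)^s$. The two images are cyclic and their lengths add up to $M$.
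\end{lemma}

\begin{proof}
The statement on kernels is clear. Drop the condition at $\ell$, and let $X$ be the image in \eqref{plane} of the resulting Selmer group. By global duality $X=X^\perp$, so $X$ has length $M$. Choose $(x,y)\in X$ with $xR_M=p^aR_M$ as large as possible. Isotropy gives $xy=0$. For $(x',y')\in X$ we then have $x'y=0$, and so $xy'=0$. Thus $X\subset p^aR_M\oplus p^{M-a}R_M$, and equality holds by length. The two summands are the two images.
\end{proof}

\subsection{Kolyvagin's conjecture and Shafarevich--Tate groups}

\begin{proposition}\label{core}
If $S_1(n)$ has length $1$, then $c_1(n)\neq0$.
\end{proposition}

\begin{proof}
Write $m*\ell$ for $m/\ell$ if $\ell\,|\,m$ and for $m\ell$ otherwise. Let $\delta(m)$ be the set of primes that divide exactly one of $m$ and $n$. Call $m\in\Lambda_1$ \emph{closest} if $c_1(m)\neq0$ and $\#\delta(m)$ is minimal subject to this. Such an $m$ exists by Theorem B. For any closest $m$,
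\begin{equation}\label{closest}
\loc_\ell c_1(m)=0\ \text{ for all $\ell\in\delta(m)$, and hence }c_1(m)\in S_1(n).
\end{equation}
Otherwise, Proposition \ref{KS} would give $c_1(m*\ell)\neq0$.

Suppose that $m$ is closest and that $\delta(m)$ contains a prime $\ell$. Let $s$ be the sign of $c_1(m)$. By Lemma \ref{switch}, one of $S_1(m)^{-s}$ and $S_1(m*\ell)^{-s}$ contains a class $d\neq0$. By Lemma \ref{cheb}, choose $\ell'\nmid mn$ at which both $c_1(m)$ and $d$ are non-zero. At $\ell'$, the classes $c_1(m\ell')$ and $d$ are non-zero and have the same sign; the first is transverse and the second unramified. So their local pairing at $\ell'$ is non-zero. Away from $\ell$ and $\ell'$ they satisfy the same local conditions. The reciprocity law now forces $\loc_\ell c_1(m\ell')\neq0$.

Thus $m'=(m*\ell)\ell'$ has $c_1(m')\neq0$, and $m'$ is closest too. By \eqref{closest}, both $c_1(m)$ and $c_1(m')$ generate $S_1(n)$, and the second vanishes at $\ell'$. The first does not, a contradiction. Hence $\delta(m)$ is empty and $m=n$.
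\end{proof}

\begin{proposition}\label{induction}
Let $M>2i\geq0$ and $n\in\Lambda_M$. If $c_M(n)=p^iz$ for some $z\in S_M(n)$ of order $p^M$, then $\len S_M(n)=M+2i$.
\end{proposition}

\begin{proof}
We use induction on $i$. Let $s$ be the sign of $c_M(n)$; after projecting, we may suppose that $z$ has sign $s$. Choose $d\in S_M(n)^{-s}$ of the largest possible order $p^b$, and choose $\ell\nmid n$ as in Lemma \ref{cheb} for $z$ and $d$. The images of $S_M(n)^s$ and $S_M(n)^{-s}$ under $\loc_\ell$ have lengths $M$ and $b$. By Lemma \ref{switch}, those of $S_M(n\ell)^s$ and $S_M(n\ell)^{-s}$ have lengths $0$ and $M-b$, and
\begin{equation}\label{drop}
\len S_M(n\ell)=\len S_M(n)-2b.
\end{equation}

\emph{The hypotheses hold for $(n\ell,M-b,i-b)$.} By Proposition \ref{KS}, $\loc_\ell c_M(n\ell)$ has order $p^{M-i}$. So $b\leq i$, and there is $z'\in S_M(n\ell)^{-s}$ such that $\loc_\ell z'$ has order $p^{M-b}$ and $c_M(n\ell)-p^{i-b}z'$ vanishes at $\ell$. This difference lies in $S_M(n)^{-s}$, which is killed by $p^b$. Therefore
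\[ c_{M-b}(n\ell)=p^bc_M(n\ell)=p^{i-b}\cdot p^bz'. \]
If $p^{M-1}z'=0$, then $d\in S_{M-1}(n)^{-s}$ and $z'\in S_{M-1}(n\ell)^{-s}$ have localizations of orders $p^b$ and $p^{M-b}$. This contradicts Lemma \ref{switch} for $M-1$. So $z'$ has order $p^M$, and $p^bz'\in S_{M-b}(n\ell)$ has order $p^{M-b}$.

\emph{The case $b>0$.} Write $S_M(n\ell)=R_Mz'\oplus X$. By induction, $X[p^{M-b}]$ has length $2(i-b)<M-b$. So $X$ has no element of order $p^{M-b}$, and $\len X=2(i-b)$. The claim follows from \eqref{drop}.

\emph{The case $b=0$.} If $S_M(n)=R_Mz$, then $S_1(n)$ has length $1$. Proposition \ref{core} gives $p^{M-1+i}z=c_1(n)\neq0$, so $i=0$ and the claim holds. Otherwise $\len S_M(n\ell)=\len S_M(n)>M$, while $S_M(n\ell)^{-s}$ has length $M$. Thus $S_M(n\ell)^s\neq0$, so the triple $(n\ell,M,i)$ falls under the previous case. We conclude again by \eqref{drop}.
\end{proof}

\begin{proof}[Proof of Theorem C]
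Write $u^{-1}y_K=p^iz$ with $z\in H^1(K,T)$ not divisible by $p$. Then $z\in H^1_f(K,T)$, and its image in $S_M(1)$ has order $p^M$. By Proposition \ref{induction}, $H^1_f(K,A)[p^M]$ has length $M+2i$ for all $M>2i$. So $H^1_f(K,A)$ has corank $1$, and its quotient by the divisible part has length $2i$. It follows that $H^1_f(K,T)=\cO z$.
\end{proof}

\subsection{Zhang's formula of Gross--Zagier type}

Let $Z_K\in H^1_\mot(K,\MM)$ be the $f$-component of the trace from $K_1$ of the Heegner cycle with class $Q^j$ in each fibre above $x_1$. Its regulator is $y_K$, up to sign and a power of $2$.

\begin{theorem}[S.-W. Zhang]\label{GZ}
In $F\otimes_\Q\R$ there is an equality
\[ (j!)^2\,L'(f/K,r)=\pm\frac{2^{2k-1}\pi^k(f,f)}{u^2\,|4D_K|^j\sqrt{|D_K|}}\,\langle Z_K,Z_K\rangle_K. \]
\end{theorem}

\begin{proof}
With heights relative to $K$, \cite[Corollary 0.3.2]{ZhS} gives, for every conjugate of $f$,
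\[ L'(f/K,r)=\frac{2^{2k-1}\pi^k(f,f)}{(2j)!\,u^2\sqrt{|D_K|}}\,\langle s_f,s_f\rangle_K. \]
Here $s_f$ is $Z_K$ rescaled so that the cycle in each fibre has self-intersection $\pm1$; Zhang's division by the square root of the covering degree is absorbed in our normalization of heights. In eigencoordinates for $K$ we have $Q=\pm2\sqrt{D_K}\,XY$. So $Q^j$ has self-intersection $\pm|4D_K|^j\binom{2j}{j}^{-1}$, and the formula follows.
\end{proof}

\subsection{The twist $f^K$ in analytic rank $0$}

Let $h=f^K$, let $\Q_\infty/\Q$ be the cyclotomic $\Z_p$-extension, with group $\Gamma$, and let $X_\infty$ be the Pontryagin dual of Greenberg's Selmer group of $A_h$ over $\Q_\infty$. The latter consists of the classes that are unramified away from $p$ and whose image in the cohomology of $A_h^-=T_h^-\otimes\Q_p/\Z_p$ is unramified at $p$. By Shimura's theorem, $L(h,r)/\Omega_h^+\in F$.

\begin{theorem}[Kato, Skinner--Urban]\label{IMC}
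The $\cO[\![\Gamma]\!]$-module $X_\infty$ is torsion and has no non-zero finite submodule. At the trivial character, its characteristic series equals $(1-p^j/\alpha)^2\,j!\,L(h,r)/\Omega_h^+$ up to a unit.
\end{theorem}

\begin{proof}
This is the main conjecture (\cite{Ka}, \cite{SU}), in the form given in \cite[Theorem A and Proposition 2.3.3]{Sk}. Its hypotheses are that $h$ is ordinary, of trivial character and of weight $\equiv2\pmod{p-1}$, and that $T_h/p$ is irreducible and ramified at a prime $q\neq p$ dividing $N_h$ exactly. Any $q\,|\,N$ will do. The statement there concerns $T_h(j)$; twisting is harmless because the $j$-th power of the cyclotomic character factors through $\Gamma$.
\end{proof}

\begin{proposition}\label{rank0}
If $L(f^K,r)\neq0$, then $H^1_f(\Q,A_{f^K})$ has finite length $\lambda'$, and $j!\,L(f^K,r)\sim\Omega^+_{f^K}\,p^{\lambda'}$.
\end{proposition}

\begin{proof}
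Restriction identifies $H^1(\Q,A_h)$ with $H^1(\Q_\infty,A_h)^\Gamma$. Away from $p$ the local conditions correspond, by Lemma \ref{local}(1). At $p$, a class in $H^1(\Q_p,A_h^-)$ that becomes unramified over $\Q_\infty$ is zero, because $\alpha\not\equiv1$. So the conditions at $p$ correspond by Lemma \ref{local}(2). Thus $(X_\infty)_\Gamma$ is dual to $H^1_f(\Q,A_h)$. Since $X_\infty$ is torsion without finite submodules, it is presented by a square matrix whose determinant is its characteristic series. Now apply Theorem \ref{IMC}, noting that $1-p^j/\alpha$ is a unit.
\end{proof}

\subsection{Proof of Theorem A}

Take $K$ as in (\texttt{reg}) and fix $\p\,|\,p$. The element $L'(f/K,r)=L'(f,r)L(f^K,r)$ is invertible, so $\langle Z_K,Z_K\rangle_K$ is invertible by Theorem \ref{GZ}. Hence $Z_K\neq0$, and $y_K\neq0$ by (\texttt{reg}). By Theorem C, $H^1_f(K,T)$ has rank $1$, so (\texttt{reg}) gives $H^1_\mot(K,\MM)=FZ_K$. Since $\varepsilon=-1$, relation \eqref{conjugation} shows that $\tau y_K=y_K$, and then $\tau Z_K=Z_K$. Thus $H^1_\mot(\Q,\MM)=FZ_K$ and $H^1_f(\Q,T)=H^1_f(K,T)$. This proves (1), and shows that the regulator over $\Q$ is bijective.

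By definition, $\Sha_\p^{\mathrm{Nek}}(\Q,\MM)$ is the quotient of $H^1_f(\Q,A)$ by the image of $\Lambda\otimes F_\p/\cO$, where $\Lambda\subset H^1_f(\Q,T)$ is the image of the integral Abel--Jacobi map. The module $\Lambda$ contains a non-zero multiple of $y_K$, and $H^1_f(\Q,A)$ has corank $1$. So the image of $\Lambda\otimes F_\p/\cO$ is the divisible part of $H^1_f(\Q,A)$. This proves (2).

Let $i$ be the length of $H^1_f(K,T)/\cO y_K$. The regulator of $P=p^{-i}Z_K$ is a basis of $H^1_f(\Q,T)$. Since $H^1_f(K,A)=H^1_f(\Q,A)\oplus H^1_f(\Q,A_{f^K})$, Theorem C gives $2i=\lambda+\lambda'$. Heights over $K$ are twice those over $\Q$, so Theorem \ref{GZ} and Lemma \ref{periods} give
\[ j!\,L'(f,r)\cdot j!\,L(f^K,r)\sim\Omega_f^+\,\Omega_{f^K}^+\,\langle P,P\rangle_\Q\;p^{\lambda+\lambda'}. \]
Dividing by the formula of Proposition \ref{rank0}, we obtain \eqref{explicit}. As $\p\,|\,p$ was arbitrary, Proposition \ref{reformulation} proves (3).\qed

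\end{document}
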